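\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assm}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\def\co{\colon\thinspace}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}

\begin{document}

\title{A short proof of duality in filtered Floer--Novikov complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Usher proved that the natural pairing between the filtered homologies of a Floer--Novikov complex and of its opposite complex is nondegenerate, even when the period group is dense. We give a proof of this theorem in about a page. Its one ingredient is that a finite sum of one-dimensional balls in a vector space over the Novikov field becomes a direct sum once redundant summands are deleted. The argument uses no orthogonal bases, approximation theorems or extensions of the period group, and it treats all action windows, with either convention at each endpoint, at the same time.
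\end{abstract}
\maketitle

In Morse theory over a field $K$, Poincar\'e--Lefschetz duality for sublevel sets is a matter of linear algebra. A relative cycle $c$ is homologically nontrivial exactly when it lies outside the subspace
\[ M=\{\text{chains below the given level}\}+\{\text{boundaries}\}. \]
In that case some linear functional vanishes on $M$ but not on $c$. Read as a chain for the negative of the Morse function, this functional is a cycle that is supported above the given level and pairs nontrivially with $c$.

For the complexes of Novikov and Floer theory the last step can fail, because a $K$-linear functional need not obey the finiteness condition imposed on chains. The problem does not arise when the period group is discrete, which is the case used by Entov and Polterovich \cite{EP} and Ostrover \cite{Ost} to construct Calabi quasimorphisms. Usher \cite[Theorem 1.3]{U10} showed that the pairing on filtered homology remains nondegenerate for dense period groups, and thereby removed the rationality hypothesis from those constructions. Versions of the resulting duality for spectral invariants appear in \cite[Section 15]{FOOO}, \cite{AL} and \cite{BX}.

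The proof in \cite{U10} treats the two arguments of the pairing by different methods. One half combines the best approximation theorem of \cite{U08} with projections built from orthonormal bases and with filtration estimates for their adjoints. The other half splits into cases, which call for a truncated projection and, at critical levels, an enlargement of the period group. The most direct alternative that we know of in the literature goes through the singular value decomposition of Usher and Zhang \cite[Theorem 3.4]{UZ}. This splits the complex into an orthogonal sum of elementary complexes, which can then be dualized one at a time (cf.\ \cite[Proposition 6.7]{UZ}). That route requires the theory of non-Archimedean orthogonality, the construction of orthogonal bases adapted to the boundary operator in both its domain and its range, and the orthogonality of the dual bases.

We show here that none of this is needed to rescue the Morse-theoretic argument. By its very definition, $M$ has the form $I_1v_1+\cdots+I_nv_n$, where the $v_i$ are chains and the $I_i$ are balls about zero in the Novikov field $\Lambda$. Such balls are totally ordered by inclusion, so any linear relation among the $v_i$ makes one of the summands redundant. We may therefore take the $v_i$ to be a basis, and then a multiple of one of the coordinate functions separates $c$ from $M$. This functional is $\Lambda$-linear, so it automatically comes from a chain in the opposite complex. The basis need not be orthogonal, and we never estimate the filtration levels of its elements.

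The deletion step is a classical device. It is the usual proof that finitely generated torsion-free modules over a valuation ring are free, with balls in place of principal ideals, and Chernikov and Mennen use the same device for the valued-field versions of the theorems of Radon and Carath\'eodory \cite[Section 2]{CM}. Finite sums of rank-one modules have been studied since Butler \cite{Bu}, and separation by linear functionals is a standard theme of non-Archimedean convexity \cite{PS}. We thus claim no novelty for Lemma \ref{sep} as a piece of algebra. Our contribution is the observation that the whole duality theorem follows directly from it.

Section \ref{formal} recalls the setting of \cite{U10}, states the theorem, and derives its consequence for spectral numbers. Section \ref{proof} contains the proof. No result from the literature is used in either section.

\section{Formalism and statements of main results}\label{formal}

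\subsection{Graded filtered Floer--Novikov complexes}

The definitions in this subsection are those of \cite{U10}. Fix a field $K$ and a finitely generated abelian group $\Gamma$, written multiplicatively, with homomorphisms $\omega\co\Gamma\to\R$ and $\deg\co\Gamma\to\Z$. Put $\Gamma_0=\ker(\deg)$. As in the theorem to be proved, we impose throughout:

\begin{assm}\label{inj} The restriction of $\omega$ to $\Gamma_0$ is injective.\end{assm}

Let $\Lambda$ be the ring of formal sums $\lambda=\sum_{g\in\Gamma_0}b_gg$, $b_g\in K$, having only finitely many nonzero terms with $\omega(g)$ below any given bound. Write
\[ \nu(\lambda)=\min\{\omega(g)\mid b_g\neq0\},\qquad \nu(0)=\infty,\qquad \tau(\lambda)=b_1, \]
so that $\tau$ extracts the coefficient of the identity of $\Gamma_0$. By Assumption \ref{inj}, a nonzero $\lambda$ can be written as $b_gg(1-x)$ with $b_g\neq 0$ and $\nu(x)>0$. Hence $\nu(\lambda\mu)=\nu(\lambda)+\nu(\mu)$, and the geometric series shows that $\Lambda$ is a field. Also $\nu(\lambda\pm\mu)\geq\min\{\nu(\lambda),\nu(\mu)\}$.

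A \emph{graded filtered Floer--Novikov complex} $\mathfrak{c}$ starts from a set $P$ on which $\Gamma$ acts freely with finitely many orbits, and from functions $\A\co P\to\R$ and $gr\co P\to\Z$ such that
\[ \A(gp)=\A(p)-\omega(g),\qquad gr(gp)=gr(p)-\deg(g). \]
Let $P_k=gr^{-1}(k)$. The chain group $C_k$ consists of the formal sums $c=\sum_{p\in P_k}c_pp$, $c_p\in K$, having only finitely many nonzero terms with $\A(p)$ above any given bound. Put $\ell(c)=\max\{\A(p)\mid c_p\neq0\}$ and $\ell(0)=-\infty$. The set $P_k$ is a finite union of $\Gamma_0$-orbits. Representatives $p_1,\dots,p_N$ of these orbits form a basis of $C_k$ over $\Lambda$, and
\begin{equation}\label{level} \ell\Big(\sum_i\lambda_ip_i\Big)=\max_i\big(\A(p_i)-\nu(\lambda_i)\big). \end{equation}
The remaining datum is a boundary operator $\partial\co C_{k+1}\to C_k$, $k\in\Z$, which is $\Lambda$-linear, commutes with $\Gamma$, and satisfies $\partial^2=0$ and $\ell(\partial c)<\ell(c)$ for $c\neq0$. We write $\partial q=\sum_pn(q,p)p$ for $q\in P$.

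\subsection{Filtrations}

By a \emph{lower set} we mean one of the sets $\varnothing$, $(-\infty,\alpha)$, $(-\infty,\alpha]$, $\R$, where $\alpha\in\R$. A lower set $X$ determines a subcomplex of $K$-vector spaces
\[ C_k^X=\{c\in C_k\mid \ell(c)\in X\cup\{-\infty\}\}. \]
It also determines another lower set
\[ X'=\{t\in\R\mid -t\notin X\}. \]
For example $(-\infty,\alpha]'=(-\infty,-\alpha)$ and $\R'=\varnothing$. The operation $X\mapsto X'$ reverses inclusions, and $X''=X$.

\subsection{The opposite complex}

The \emph{opposite complex} $\mathfrak{c}^{op}$ has the same $\Gamma$, $\omega$, $\deg$ and $P$. Its group action is $g\cdot^{op}p=g^{-1}p$, its action functional is $-\A$, its grading is $-gr$, and its boundary operator is given on generators by $\delta p=\sum_qn(q,p)q$. We denote its chain groups by $D_*$, its filtration function by $\ell^{op}$, and its filtered subcomplexes by $D_*^X$. Thus $D_{-k}$ consists of formal sums of elements of $P_k$, and $(\mathfrak{c}^{op})^{op}=\mathfrak{c}$.

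In coordinates, $\delta$ is the transpose of $\partial$. Indeed, take orbit representatives $p_i$ for $P_k$ and $q_j$ for $P_{k+1}$. Since $n(g^{-1}q_j,p_i)=n(q_j,gp_i)$, we have
\begin{equation}\label{transpose} \partial q_j=\sum_ib_{ij}p_i,\qquad \delta p_i=\sum_jb_{ij}\cdot^{op}q_j, \end{equation}
where $b_{ij}=\sum_{g\in\Gamma_0}n(q_j,gp_i)g\in\Lambda$. So $\delta$ defines a $\Lambda$-linear map $D_{-k}\to D_{-k-1}$ with $\delta^2=0$. It commutes with $\Gamma$ because $n(gq,gp)=n(q,p)$, and it lowers $\ell^{op}$ because $n(q,p)\neq0$ forces $-\A(q)<-\A(p)$.

\subsection{Pairings}

Define $\Delta\co D_{-k}\times C_k\to K$ by
\[ \Delta\Big(\sum_pd_pp,\sum_pc_pp\Big)=\sum_pd_pc_p. \]
The sum is finite, because $\A$ is bounded below on the generators occurring in an element of $D_{-k}$. In coordinates,
\begin{equation}\label{coord} \Delta\Big(\sum_i\mu_i\cdot^{op}p_i,\sum_i\lambda_ip_i\Big)=\tau\Big(\sum_i\mu_i\lambda_i\Big), \end{equation}
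and together with (\ref{transpose}) this gives
\begin{equation}\label{adj} \Delta(\delta d,c)=\Delta(d,\partial c). \end{equation}
Moreover, for $d\in D_{-k}$ and any lower set $X$,
\begin{equation}\label{ann} \Delta(d,C_k^X)=0\quad\Longleftrightarrow\quad d\in D_{-k}^{X'}, \end{equation}
since each side says that no generator $p$ with $\A(p)\in X$ occurs in $d$.

If $X\subset Y$ are lower sets, then by (\ref{ann}) $\Delta$ induces a pairing between $D_*^{X'}/D_*^{Y'}$ and $C_*^Y/C_*^X$, and by (\ref{adj}) this pairing passes to homology. A pairing is called \emph{nondegenerate} if every nonzero element of either factor pairs nontrivially with some element of the other.

\begin{theorem}\label{main} Under Assumption \ref{inj}, for all $k\in\Z$ and all lower sets $X\subset Y$, the pairing
\[ \underline{\Delta}\co H_{-k}\big(D_*^{X'}/D_*^{Y'}\big)\times H_k\big(C_*^Y/C_*^X\big)\to K \]
is nondegenerate. In particular, for every $\alpha\in\R$, so is the pairing
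\[ \underline{\Delta}_\alpha\co H_{-k}\big(D_*^{(-\infty,-\alpha)}\big)\times H_k\big(C_*/C_*^{(-\infty,\alpha]}\big)\to K. \]
\end{theorem}

The second sentence is the case $X=(-\infty,\alpha]$, $Y=\R$, and is exactly \cite[Theorem 1.3]{U10}. The case $X=(-\infty,\alpha)$, $Y=\R$ is the variant stated in the final remark of that paper. Allowing all pairs $X\subset Y$ shortens the proof, because it makes the statement symmetric in $\mathfrak{c}$ and $\mathfrak{c}^{op}$.

\subsection{Spectral numbers}

The \emph{spectral number} $\rho_{\mathfrak{c}}(a)$ of a class $a\in H_k(C_*)$ is the infimum of $\ell(c)$ over the cycles $c$ representing $a$. The formula below is \cite[Corollary 1.4]{U10}, and we deduce it along the lines of \cite{EP} and \cite{U10}. The attainment of the infimum is the field case of a theorem of \cite{U08}. That theorem is an input to the proof of duality in \cite{U10}, whereas here its field case is a consequence.

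\begin{cor} If $0\neq a\in H_k(C_*)$, then the infimum defining $\rho_{\mathfrak{c}}(a)$ is attained, and
\[ \rho_{\mathfrak{c}}(a)=-\min\{\rho_{\mathfrak{c}^{op}}(b)\mid b\in H_{-k}(D_*),\ \underline{\Delta}(b,a)\neq0\}. \]
\end{cor}

\begin{proof} Write $\rho=\rho_{\mathfrak{c}}(a)$, and let $Z$ be the set of cycles in $D_{-k}$ that pair nontrivially with $a$. If $d\in Z$ and $c$ represents $a$, then some generator occurs in both, so $-\ell^{op}(d)\leq\ell(c)$. Hence
\begin{equation}\label{weak} \ell^{op}(d)\geq-\rho\quad\text{for all }d\in Z. \end{equation}
If no representative of $a$ lies in $C_k^X$, then $a$ has nonzero image in $H_k(C_*/C_*^X)$, so $Z$ meets $D_{-k}^{X'}$ by Theorem \ref{main}. Taking $X=\varnothing$ shows that $Z$ is nonempty, so $\rho$ is finite. Taking $X=(-\infty,\rho)$ produces $d\in Z$ with equality in (\ref{weak}), which proves the formula. For $X=(-\infty,\rho]$, the set $Z$ misses $D_{-k}^{X'}$ by (\ref{weak}), so $a$ has a representative with $\ell(c)\leq\rho$.
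\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Sums of balls}

\begin{definition} A \emph{ball} is a subset of $\Lambda$ of the form $\nu^{-1}(T)$, where $T\subset\R\cup\{\infty\}$ is nonempty and upward closed. In particular $\{0\}$ and $\Lambda$ are balls.\end{definition}

The following facts are immediate from the properties of $\nu$. Balls are additive subgroups of $\Lambda$, and a scalar multiple of a ball is a ball. Of any two balls, one contains the other. Finally, a ball that does not contain $1$ lies in $\{\nu>0\}$, so $\tau$ vanishes on it.

\begin{lemma}\label{sep} Let $V$ be a finite-dimensional $\Lambda$-vector space, and let
\[ M=I_1v_1+\cdots+I_nv_n, \]
where the $I_i$ are balls and $v_i\in V$. For every $c\in V\setminus M$ there is a $\Lambda$-linear map $f\co V\to\Lambda$ such that $f(c)=1$ and $\tau(f(M))=0$.
\end{lemma}

\begin{proof} By adding summands with $I_i=\{0\}$ we can arrange that the $v_i$ span $V$. Among all expressions for $M$ with this property, take one with $n$ minimal. We claim that the $v_i$ are then a basis.

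If not, there is a nontrivial relation $\sum_ia_iv_i=0$. Among the balls $a_i^{-1}I_i$ with $a_i\neq0$, let $a_j^{-1}I_j$ be the smallest. Then $a_ia_j^{-1}I_j\subset I_i$ for every $i$, trivially so when $a_i=0$. Since $v_j=-\sum_{i\neq j}a_ia_j^{-1}v_i$, it follows that
\[ I_jv_j\subset\sum_{i\neq j}a_ia_j^{-1}I_jv_i\subset\sum_{i\neq j}I_iv_i. \]
Deleting the $j$th summand thus changes neither $M$ nor the span of the $v_i$. This contradicts minimality and proves the claim.

Now write $c=\sum_i\lambda_iv_i$. As $c\notin M$, there is an index $r$ with $\lambda_r\notin I_r$, and in particular $\lambda_r\neq0$. Define $f(\sum_ix_iv_i)=x_r/\lambda_r$. Then $f(c)=1$, while $f(M)=\lambda_r^{-1}I_r$ is a ball that does not contain $1$.
\end{proof}

\subsection{Nondegeneracy on the right}

Let $c\in C_k^Y$ represent a nonzero class in $H_k(C_*^Y/C_*^X)$. Then $c$ does not belong to
\[ M=C_k^X+\partial\big(C_{k+1}^Y\big). \]
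Choose orbit representatives $p_i$ for $P_k$ and $q_j$ for $P_{k+1}$. By (\ref{level}) we have $C_k^X=\sum_iI_ip_i$, where $I_i$ is the ball
\[ I_i=\{\lambda\in\Lambda\mid \A(p_i)-\nu(\lambda)\in X\cup\{-\infty\}\}. \]
In the same way $C_{k+1}^Y=\sum_jJ_jq_j$ for certain balls $J_j$. Since $\partial$ is $\Lambda$-linear,
\[ M=\sum_iI_ip_i+\sum_jJ_j\,\partial q_j. \]
Lemma \ref{sep} therefore gives a $\Lambda$-linear map $f\co C_k\to\Lambda$ with $f(c)=1$ and $\tau(f(M))=0$. Put
\[ d=\sum_if(p_i)\cdot^{op}p_i\in D_{-k}. \]
By (\ref{coord}) we have $\Delta(d,\cdot)=\tau\circ f$, so that
\[ \Delta(d,c)=1,\qquad \Delta(d,C_k^X)=0,\qquad \Delta(\delta d,C_{k+1}^Y)=\Delta(d,\partial C_{k+1}^Y)=0. \]
By (\ref{ann}), the last two conditions say that $d\in D_{-k}^{X'}$ and $\delta d\in D_{-k-1}^{Y'}$. Hence $d$ represents a class in $H_{-k}(D_*^{X'}/D_*^{Y'})$, and $\underline{\Delta}([d],[c])=1$.

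\subsection{Nondegeneracy on the left}

Apply what has just been proved to the complex $\mathfrak{c}^{op}$, the lower sets $Y'\subset X'$, and the degree $-k$. We have $(\mathfrak{c}^{op})^{op}=\mathfrak{c}$, $X''=X$ and $Y''=Y$, and the pairing associated to $\mathfrak{c}^{op}$ is $\Delta$ with its arguments exchanged. So every nonzero class in $H_{-k}(D_*^{X'}/D_*^{Y'})$ pairs nontrivially with a class in $H_k(C_*^Y/C_*^X)$. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{FOOO}

\bibitem[AL]{AL} M. S. Atallah and H. Lou, \emph{On the Hofer--Zehnder conjecture for semipositive symplectic manifolds}, arXiv:2309.13791.

\bibitem[BX]{BX} S. Bai and G. Xu, \emph{Integral Hamiltonian Floer theory: Foundations}, arXiv:2606.15847.

\bibitem[Bu]{Bu} M. C. R. Butler, \emph{A class of torsion-free abelian groups of finite rank}, Proc. London Math. Soc. (3) \textbf{15} (1965), 680--698.

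\bibitem[CM]{CM} A. Chernikov and A. Mennen, \emph{Combinatorial properties of non-archimedean convex sets}, arXiv:2109.04591.

\bibitem[EP]{EP} M. Entov and L. Polterovich, \emph{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003), no. 30, 1635--1676.

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Spectral invariants with bulk, quasimorphisms and Lagrangian Floer theory}, arXiv:1105.5123.

\bibitem[Os]{Ost} Y. Ostrover, \emph{Calabi quasi-morphisms for some non-monotone symplectic manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 405--434.

\bibitem[PS]{PS} C. Perez-Garcia and W. H. Schikhof, \emph{Locally convex spaces over non-Archimedean valued fields}, Cambridge University Press, 2010.

\bibitem[U08]{U08} M. Usher, \emph{Spectral numbers in Floer theories}, Compos. Math. \textbf{144} (2008), 1581--1592; arXiv:0709.1127.

\bibitem[U10]{U10} M. Usher, \emph{Duality in filtered Floer--Novikov complexes}, J. Topol. Anal. \textbf{2} (2010), 233--258; arXiv:0912.2539.

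\bibitem[UZ]{UZ} M. Usher and J. Zhang, \emph{Persistent homology and Floer--Novikov theory}, Geom. Topol. \textbf{20} (2016), 3333--3430; arXiv:1502.07928.

\end{thebibliography}

\end{document}
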